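# A short proof that quadratic equations in hyperbolic groups are NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich, Mohajeri, Taam and Vdovina proved that solvability of quadratic equations in a non-cyclic torsion-free hyperbolic group is NP-complete. We give an elementary proof, consisting of one minimality argument for NP-hardness and one for membership in NP. The proof allows torsion and improves their bounds on the length of a shortest solution.

## 1. Introduction

Fix a hyperbolic group $\Gamma$ with a finite generating set $A$. A *quadratic word* $Q$ is a word in *constants* from $A^{\pm1}$ and in variables, where each variable occurs exactly twice, with exponents $\pm1$. It is *orientable* if the two exponents of every variable are opposite. We write $|Q|$ for its number of letters. The problem is to decide, given $Q$, whether $Q=1$ has a solution in $\Gamma$.

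### Previous results

For a fixed number of variables the problem is solvable in polynomial time, by Ol'shanskii [O1] and Grigorchuk–Lysenok [GL]. For non-abelian free groups it is NP-complete, by Kharlampovich, Lysenok, Myasnikov and Touikan [KLMT]. Lysenok and Myasnikov [LM] bounded shortest solutions in free groups by a polynomial.

Kharlampovich, Mohajeri, Taam and Vdovina [KMTV] proved NP-completeness for every non-cyclic torsion-free $\Gamma$. They also bounded shortest solutions by $N|Q|^3$ in the orientable case and $N|Q|^4$ in general. Duncan and Fulthorp [DF] allow torsion and give linear bounds with constants depending on the genus.

The only proof of NP-completeness for hyperbolic groups that I know is that of [KMTV]. Its membership half uses Rips–Sela canonical representatives and [LM]. Its hardness half uses canonical representatives again, a rewriting process for generalized equations, the freeness of normal closures of high powers, and an analysis of disc diagrams that leads back to the construction of [KLMT].

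### What is new

**Theorem 1.** *In every hyperbolic group $\Gamma$, solvability of quadratic equations is in NP. If $\Gamma$ is not virtually cyclic, the problem is NP-complete.*

A torsion-free virtually cyclic group is cyclic, so this contains the main theorem of [KMTV]. The main contribution is the proof. It uses none of the tools just listed, and no theorem about equations in free groups. I have not found the case with torsion in the literature.

One application of [LM], which is also used in [KMTV], then sharpens their length bounds.

**Theorem 2.** *From a finite presentation of a hyperbolic group $\Gamma$ one can compute $N$ such that every solvable quadratic equation $Q=1$ has a solution whose values have length at most $N|Q|^2\log|Q|$ if $Q$ is orientable, and at most $N|Q|^3\log|Q|$ otherwise.*

The separate results of [KMTV] on relatively hyperbolic groups and on non-quadratic equations are not treated here.

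### Method and credit

For hardness we encode 3-PARTITION by a product of conjugates of powers of one element $c$. Similar encodings were used in metabelian groups by Mandel–Ushakov [MU] and Ushakov–Weiers [UW]. The key step is to take a shortest solution and project it onto the axis belonging to its *longest* conjugator. The projection estimates are standard, and we include their proofs.

For membership we cut the surface of $Q$ open along a shortest graph and show that all edges of that graph have logarithmic length. Cutting and pasting quadratic words is classical (see [C]). Its combination with thin polygons follows the approach of [O1] and [DF]. We give a short version that is uniform in $Q$.

## 2. Standard facts

Let $d$ be the word metric, let $|g|=d(1,g)$, and let $\beta(\rho)$ be the number of elements of length at most $\rho$. Fix an integer $\delta\ge1$ such that each side of a geodesic triangle in the Cayley graph lies within $\delta$ of the other two sides. All points below are vertices of the Cayley graph.

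**(F1)** *Each side of a geodesic $k$-gon lies within $\delta\lceil\log_2k\rceil$ of the union of the other sides.* This follows by repeated bisection.

**(F2)** *If $u,v\in\Gamma$ are conjugate, then $v=gug^{-1}$ for some $g$ with $|g|\le|u|+|v|+\kappa$, where $\kappa=\beta(4\delta)+4\delta+1$.*

This is due to Gromov; here is the usual proof. Take a shortest $g$, and let $g_i$ be the prefixes of a geodesic word for it. Suppose $|v|+2\delta<i<|g|-|u|-2\delta$. The quadrilateral $1,\,g,\,gu=vg,\,v$ gives $d(g_i,vg_j)\le2\delta$ for some $j$. The elements $v^{\pm1}g$ are also conjugators, hence no shorter than $g$, and this forces $|i-j|\le2\delta$. So $|g_i^{-1}vg_i|\le4\delta$. The elements $g_i^{-1}vg_i$ are distinct, since otherwise a segment could be cut out of $g$. Thus there are at most $\beta(4\delta)$ such $i$.

**(F3)** *The word problem of $\Gamma$ is solvable in polynomial time*, by Dehn's algorithm [BH, III.Γ.2].

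**(F4)** *If $c\in\Gamma$ has infinite order, there is $\mu$ such that, for all $k\le l$, every geodesic $[c^k,c^l]$ is within Hausdorff distance $\mu$ of $\{c^k,c^{k+1},\dots,c^l\}$* [BH, III.Γ.3.10 and III.H.1.7]. *Moreover, $\langle c\rangle$ has finite index in the subgroup*
$$E(c)=\{g\in\Gamma:\ gc^kg^{-1}=c^l\text{ for some }k,l\ne0\}$$
[O2, §1].

**(F5)** *If $\Gamma$ is not virtually cyclic, it contains a free group of rank two* [GH, Chapter 8].

Apart from these facts, Theorem 1 uses only the classification of compact surfaces and the NP-completeness of 3-PARTITION.

## 3. NP-hardness

Assume that $\Gamma$ is not virtually cyclic. Choose $c,t$ freely generating a free subgroup, and put $E=E(c)$. Replacing $c$ by a power does not change $E$, so by (F4) we may assume that $\langle c\rangle$ is normal in $E$. Then
$$e^{-1}ce=c^{\pm1}\qquad\text{for all }e\in E.\tag{1}$$

For each $x\in\Gamma$ choose $f(x)\in\mathbb Z$ such that $c^{f(x)}$ is a point of $\langle c\rangle$ nearest to $x$. In particular $f(c^k)=k$.

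**Lemma 3.** *There is an integer $K\geq1$ such that $|f(x)-f(y)|\le K$ in each of the following cases:*

*(a) $d(x,y)\le d(x,\langle c\rangle)+1$;*

*(b) $x\notin E$ and $y\in x\langle c\rangle$.*

*Proof.* Put $\nu=\mu+2\delta$ and $J=\{k:\ d(c^k,[x,y])\le\nu\}$. Let $k$ lie between $f(x)$ and $f(y)$. By (F4) and (F1), $c^k$ is within $\nu$ of one of the geodesics $[x,y]$, $[x,c^{f(x)}]$, $[y,c^{f(y)}]$.

If $c^k$ is within $\nu$ of $p\in[x,c^{f(x)}]$, then $d(c^k,c^{f(x)})\le2\nu$, because $c^{f(x)}$ is also a point of $\langle c\rangle$ nearest to $p$. The same holds for $y$. Hence
$$|f(x)-f(y)|\le|J|+2\beta(2\nu).$$

In case (a), suppose $c^k$ is within $\nu$ of $p\in[x,y]$. Then $d(x,p)\ge d(x,\langle c\rangle)-\nu$, so $d(p,y)\le\nu+1$ and $d(c^k,y)\le2\nu+1$. Thus $|J|\le\beta(2\nu+1)$.

In case (b), $[x,y]$ lies within $\mu$ of $x\langle c\rangle$. So each $k\in J$ satisfies $c^k=xc^lu$ for some $l$ and some $u$ with $|u|\le\nu+\mu$. If $k\ne k'$ gave the same $u$, then $c^{k-k'}=xc^{l-l'}x^{-1}$, and $x$ would lie in $E$. Thus $|J|\le\beta(\nu+\mu)$. ∎

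For integers $a_1,\dots,a_s$ and $b_1,\dots,b_m$, with $m\ge1$, consider the quadratic equation in the variables $z_i$
$$\Big(\prod_{i=1}^s z_ic^{a_i}z_i^{-1}\Big)\; t\,c^{-b_1}\,t\,c^{-b_2}\cdots t\,c^{-b_m}\,t^{-m}=1.\tag{2}$$
Its solvability does not depend on the order of the $a_i$, because $hh'=h'(h'^{-1}hh')$.

**Proposition 4.** *Suppose all $a_i$ are multiples of an integer $M\ge K(3s+m+2m|t|)$. If (2) is solvable in $\Gamma$, then there are signs $\varepsilon_i$ and a partition $\{1,\dots,s\}=I_1\sqcup\dots\sqcup I_m$, with empty parts allowed, such that*
$$b_j=\sum_{i\in I_j}\varepsilon_ia_i\qquad(1\le j\le m).$$

*Proof.* We use induction on $s$. If $s=0$, then all $b_j=0$ because $c,t$ are free generators. If some $a_i=0$, delete that factor and apply the induction hypothesis. So assume $s\geq1$ and $|a_i|\ge M$ for all $i$.

Among all orderings of the $a_i$ and all solutions, choose one minimizing $\sum|z_k|$. Write
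$$h_k=z_kc^{a_k}z_k^{-1},\qquad p_k=h_1\cdots h_k,\qquad p_0=1.$$
Fix $i$ with $|z_i|$ largest, and put $g=p_{i-1}z_i$.

*Step 1: every $p_k$ is far from the axis $g\langle c\rangle$.* Let $H=gc^{a_i}g^{-1}$ and $0\le k\le s$. Deleting $h_i$ from $h_1\cdots h_s$ and inserting $p_k^{-1}Hp_k$ after the first $k$ of the original positions leaves the product unchanged. This is just the result of moving $h_i$ past its neighbours by conjugating it.

The new factor equals $zc^{a_i}z^{-1}$ for every $z\in p_k^{-1}g\langle c\rangle$, and the other factors are unchanged. By minimality, every such $z$ has $|z|\ge|z_i|$. That is,
$$d(g^{-1}p_k,\langle c\rangle)\ \ge\ |z_i|=\max_l|z_l|\qquad(0\le k\le s).\tag{3}$$

*Step 2: project onto this axis.* Read (2) as a closed walk in $\Gamma$ starting at $g^{-1}$. Its steps are the factors $z_k$, $c^{a_k}$, $z_k^{-1}$, $c^{-b_j}$, and the single letters of geodesic words for the factors $t^{\pm1}$. There are $3s+m+2m|t|$ steps, and the changes of $f$ along them sum to zero.

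The step $c^{a_i}$ goes from $1$ to $c^{a_i}$, so it changes $f$ by at least $M$ in absolute value. By the choice of $M$, some *other* step changes $f$ by more than $K$.

This other step is not a single letter, by Lemma 3(a). It is not a step $z_k^{\pm1}$ either: such a step has $g^{-1}p_{k-1}$ or $g^{-1}p_k$ as an endpoint, so (3) and Lemma 3(a) apply to it. It is therefore a step $c^n$, where $n$ is some $a_k$ with $k\ne i$ or some $-b_j$. By Lemma 3(b), it starts at a point of $E$.

*Step 3: merge the two powers.* Read cyclically from the step $c^{a_i}$, equation (2) has the form
$$c^{a_i}\,U\,c^n\,V=1,\qquad\text{with } c^{a_i}U\in E.$$
Thus $U\in E$, and (1) gives $Uc^{\,n+\eta a_i}V=1$ for a sign $\eta$. So (2) remains solvable when its $i$-th factor is deleted and either $a_k$ is replaced by $a_k+\eta a_i$, or $b_j$ is replaced by $b_j-\eta a_i$.

Apply the induction hypothesis to this equation. In the first case, add $i$ to the part containing $k$, with $\varepsilon_i=\eta\varepsilon_k$. In the second case, add $i$ to $I_j$, with $\varepsilon_i=\eta$. ∎

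**Proof of NP-hardness.** An instance of 3-PARTITION consists of positive integers $n_1,\dots,n_{3m},B$ with $\sum n_i=mB$ and $B/4<n_i<B/2$. It asks whether the $n_i$ can be split into $m$ groups, each with sum $B$. This problem is NP-complete even when the numbers are written in unary [GJ, Problem SP15].

Given an instance, form (2) with
$$s=3m,\qquad M=K(3s+m+2m|t|),\qquad a_i=Mn_i,\qquad b_j=MB.$$
This equation has length $O(m^2B)$ and can be written down in polynomial time.

Suppose a splitting exists. Order the $a_i$ by groups, from group $m$ down to group $1$, and put $z_i=t^j$ for $i$ in group $j$. This solves (2), whose constant tail equals $\prod_{j=1}^m t^jc^{-b_j}t^{-j}$.

Conversely, suppose (2) is solvable. Proposition 4 gives $B=\sum_{i\in I_j}\varepsilon_in_i$ for every $j$. Summing over $j$ gives $\sum\varepsilon_in_i=mB=\sum n_i$. Hence every sign is $+1$, and the $I_j$ form a splitting. ∎

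## 4. Membership in NP

An equation without constants has the trivial solution, so from now on every quadratic word contains a constant. Words are read cyclically and need not be reduced.

Write a quadratic word $W$ around the boundary of a disc, and glue the two sides carrying each variable, respecting their directions. The result is a compact connected surface $\Sigma(W)$. The variables become interior edges, and the constants become directed boundary edges labelled by $A$. Write $W\sim Q$ if some homeomorphism $\Sigma(W)\to\Sigma(Q)$ preserves the directed labelled boundary edges.

**Lemma 5.** *(a) Let $G$ be $\Gamma$ or the free group $F(A)$. If $W\sim Q$, then $W=1$ is solvable in $G$ if and only if $Q=1$ is.*

*(b) Whether $W\sim Q$ can be decided in polynomial time.*

*Proof.* (a) Let $Y$ be a presentation complex of $G$ on the generators $A$. The labels define a map $\partial\Sigma(W)\to Y$. A solution of $W=1$ extends this map over the interior edges and then over the disc. Conversely, any extension to $\Sigma(W)$ can be homotoped, relative to the boundary, to send all vertices to the base point. The interior edges then give a solution. So solvability means that the boundary map extends, and this depends only on the labelled surface.

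(b) By the classification of compact surfaces, $W\sim Q$ exactly when the two surfaces have the same orientability, the same Euler characteristic and the same multiset of cyclic boundary words. In the orientable case the words are read in a boundary orientation and may all be inverted simultaneously. In the non-orientable case each may be inverted separately. These data are found by tracing the gluing, and can be compared in polynomial time. ∎

**Proposition 6.** *Suppose $Q=1$ is solvable in $\Gamma$, and put $r=\delta\lceil\log_2(3|Q|)\rceil$. Then there are a quadratic word $W\sim Q$ with $|W|\le3|Q|$ and a solution $\varphi$ of $W=1$ such that*
$$|\varphi(x)|\le8r+4+\kappa\qquad\text{for every variable }x.$$

*Proof.* Consider all pairs $(W,\varphi)$ where $W\sim Q$ and $\varphi$ solves $W=1$ in $\Gamma$. For a word $U$ write $\|U\|=|\varphi(U)|$. The *cost* of a pair is the sum of $\|x\|$ over its variables. Choose a pair of least cost and, subject to that, with fewest variables.

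*Step 1: $W$ is short.* At an interior vertex of degree one we could erase the edge. At an interior vertex of degree two we could merge the two edges and multiply their values. (The two edges are distinct, since the 1-skeleton is connected and contains the boundary.) Either move removes a variable without raising the cost. So all interior vertices have degree at least three.

Let $W$ have $k$ variables and $v$ interior vertices, so that $3v\le2k$. The boundary has as many vertices as edges, so $\chi(\Sigma(W))=v-k+1$. If $Q$ has $n$ variables, the same count gives $\chi(\Sigma(Q))\ge1-n$. Therefore $k-v\le n$, and so $k\le3n$. The two words have equally many constants, so $|W|\le3|Q|$.

*Step 2: an exchange inequality.* Every pair of least cost has the following property.

> $(*)$ If a variable $x$ occurs exactly once in a subword $U$ of the cyclic word $W$, then $\|x\|\le\|U\|$.

To see this, cut the disc along a diagonal $y$ joining the ends of $U$, and glue the two pieces together along $x$. In symbols, if $U=Px^{\pm1}P'$, substitute $x^{\pm1}=P^{-1}yP'^{-1}$, so that $U$ becomes $y$. The labelled surface is unchanged, and setting $\varphi(y)=\varphi(U)$ gives a solution. The cost changes by $\|U\|-\|x\|$, which proves $(*)$.

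Fix a geodesic word for the value of each letter. We may *subdivide* a variable at any point of its geodesic, replacing it by a product of two new variables in both occurrences. Pieces of length zero are allowed. This changes neither the surface nor the cost, so $(*)$ still holds after subdivision.

*Step 3: every value is short.* The word $W$ traces a closed geodesic polygon in the Cayley graph, with at most $3|Q|$ sides. Let $x$ be a variable and $\ell=\|x\|$. We may assume that $\ell\ge2r+2$. Inverting $x$ if necessary, write
$$W=x\,S\,x^{\varepsilon}\,T,\qquad\varepsilon=\pm1.$$

Let $r<i<\ell-r$, and let $p$ be the point at distance $i$ along the first side $x$. By (F1), some point $q$ on another side has $d(p,q)\le r$. Subdivide at $p$ and $q$, and let $U$ be the subword running forward from $p$ to $q$. Then $\|U\|\le r$. By $(*)$,
$$\text{every variable }y\text{ occurring exactly once in }U\text{ has }\|y\|\le r.\tag{4}$$

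Suppose $q$ lies on a side belonging to $S$ or $T$. Then $x$ has been cut only at $p$, say $x=x'x''$, and both pieces are longer than $r$. If $q$ is on $S$, then $U$ contains $x''$ exactly once. If $q$ is on $T$, then $U$ contains $x'$ exactly once. Both cases contradict (4).

So $q$ lies on the side $x^\varepsilon$. Let it correspond to the point at distance $j$ from the start of the geodesic for $x$. Then $x=x_1x_2x_3$ has been cut at $\min(i,j)$ and $\max(i,j)$, and $U$ is as follows.

| | $i\le j$ | $i>j$ |
|---|---|---|
| $\varepsilon=+1$ | $x_2x_3\,S\,x_1x_2$ | $x_3\,S\,x_1$ |
| $\varepsilon=-1$ | $x_2x_3\,S\,x_3^{-1}$ | $x_3\,S\,x_3^{-1}x_2^{-1}$ |

In the first row, $x_1$ and $x_3$ each occur once, and either $\|x_1\|=i>r$ or $\|x_3\|=\ell-i>r$. This contradicts (4), so $\varepsilon=-1$.

In the second row, $x_2$ occurs once, so $\|x_2\|\le r$. Each of the words $x_3Sx_3^{-1}$ and $x_2x_3Sx_3^{-1}x_2^{-1}$ differs from $U$ by one letter $x_2^{\pm1}$ at an end, so its value has length at most $2r$. Since $\|x_3\|\le\ell-i$ and $\|x_1\|\le i$, we obtain
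$$\|S\|\le2r+2(\ell-i),\qquad\|xSx^{-1}\|\le2r+2i.$$
These inequalities hold whenever $r<i<\ell-r$. Taking $i=\ell-r-1$ in the first and $i=r+1$ in the second gives
$$\|S\|\le4r+2,\qquad\|xSx^{-1}\|\le4r+2.$$

By (F2), there is $g$ with $g\varphi(S)g^{-1}=\varphi(xSx^{-1})$ and $|g|\le8r+4+\kappa$. The variable $x$ occurs in neither $S$ nor $T$, so changing its value to $g$ gives another solution of $W=xSx^{-1}T=1$. By minimality of the cost, $\ell\le8r+4+\kappa$. ∎

**Proof of membership in NP.** The certificate is a pair $(W,\varphi)$ as in Proposition 6, which has size $O(|Q|\log|Q|)$. The verifier checks $W\sim Q$ by Lemma 5(b), and checks $\varphi(W)=1$ by (F3). A solvable equation has a certificate by Proposition 6. An equation with a certificate is solvable by Lemma 5(a). Together with Section 3, this proves Theorem 1. ∎

## 5. The length of a shortest solution

Only this section uses a result on equations in free groups.

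**Theorem** (Lysenok–Myasnikov [LM, Theorem 1.1]). *Suppose a quadratic equation with $n$ variables and coefficients of total length $L$ is solvable in a free group. Then it has a solution whose values have length at most $40nL$ if the equation is orientable, and at most $150n^2L$ otherwise.*

**Proof of Theorem 2.** Take $(W,\varphi)$ from Proposition 6. Let $w$ be the word in $A^{\pm1}$ obtained from $W$ by substituting geodesic words for the values of the variables. Then $w=1$ in $\Gamma$, and $w$ has $O(|Q|\log|Q|)$ letters.

Let $z$ be a new variable. By construction, $Wzw^{-1}z^{-1}=1$ is solvable in $F(A)$, with $z=1$. Its surface is $\Sigma(W)$ with one extra hole, labelled $w^{-1}$. By the criterion in the proof of Lemma 5(b),
$$Wzw^{-1}z^{-1}\ \sim\ Qzw^{\eta}z^{-1}$$
for a suitable sign $\eta$. So $Qzw^\eta z^{-1}=1$ is solvable in $F(A)$, by Lemma 5(a).

This equation has at most $|Q|$ variables and $O(|Q|\log|Q|)$ constants, and it is orientable if $Q$ is. The quoted theorem gives it a solution with values of length $O(|Q|^2\log|Q|)$ in the orientable case and $O(|Q|^3\log|Q|)$ otherwise. Since $w=1$ in $\Gamma$, the image of that solution in $\Gamma$ solves $Q=1$.

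All implied constants are explicit in $\delta$ and $|A|$, and a valid $\delta$ can be computed from a presentation [EH]. ∎
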